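\documentclass[aps,prl,twocolumn,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}

\begin{document}
\title{Exact critical exponents and a universal bound for dynamical transitions between discrete time crystal phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $2\pi$ ramp of the driving phase can carry a discrete time crystal from one of its two symmetry breaking states into the other. Simulations of an infinite-range model found that the duration of this transition diverges as $|T_0-T_c|^{-\eta}$, with $\eta\approx1$, at a critical ramp time $T_c$. Whether this behavior is universal was left open. In this paper we show that the divergence is universal among short-range systems, while its exponent is not. We prove that $\eta\ge 2/d$ in any $d$-dimensional short-range time crystal with exponentially decaying correlations, closed or open. The bound is attained in one dimension, and in every dimension if the sites have unbounded memory. We also solve the transition in a two-dimensional time crystal stabilized by Toom's rule. Its order parameter equals a percolation crossing probability up to normalization, which gives $T_c$ and $\eta=4/3$ exactly. An infinite-range version has the same $T_c$ but only a logarithmic divergence. Finally, we prove that the switching survives weak noise and arbitrarily long sequences of ramps.
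\end{abstract}

\maketitle

Our understanding of equilibrium critical phenomena rests on two kinds of exact results. Solvable models fix the exponents of particular universality classes. General inequalities, such as the Harris criterion for disordered systems~\cite{Harris,CCFS}, restrict the exponents of whole families of models at once. Both kinds are scarce for non-equilibrium quantum matter, where a critical point may be a property of a protocol and no free energy is available.

The discrete time crystal (DTC) provides a simple example of such a critical point. A period-doubled DTC spontaneously breaks the time translational symmetry of its drive~\cite{Sacha,Else,Khemani,Zaletel}, and has two phases that differ by a shift of one period. Yang and Cai~\cite{YangCai} proposed to connect them by advancing the driving phase by $2\pi$ within a time $T_0$. For bosons with infinite-range interactions, they found numerically that slow ramps switch the phase and fast ones do not. At the threshold $T_c$ the transition duration appeared to diverge as $D\sim|T_0-T_c|^{-\eta}$ with $\eta=0.96(5)$, and they asked whether this behavior is universal or model-dependent. The protocol has since been studied experimentally in parametric oscillators~\cite{Apffel}, and numerically in the open Dicke model~\cite{Jara}. These systems have few modes or all-to-all couplings, and we know of no derivation of the critical law in a many-body DTC.

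In this paper, we answer the question with one exact result of each kind. We solve the transition in a two-dimensional (2D) short-range DTC and obtain $\eta=4/3$. We then prove that short-range interactions force an at least algebraic divergence, with $\eta\ge2/d$, and that this bound is optimal. Finally, we treat noise and sequences of ramps. All proofs are given in the Supplemental Material (SM).

{\it Model and method:} We consider a lattice $\mathbb Z^d$ with a drive of period 1 in the phase $s$. Observables evolve with the generator $\mathcal L_s=\sum_r\mathcal L_{s,r}$, where
\begin{align}
\mathcal L_{s,r}O={}&i[h_r,O]\nonumber\\
&+\sum_\alpha\Big(L_{r\alpha}^\dag OL_{r\alpha}-\tfrac12\{L_{r\alpha}^\dag L_{r\alpha},O\}\Big).\label{eq:L}
\end{align}
The operators $h_r(s)$ and $L_{r\alpha}(s)$ act within a fixed distance of the site $r$, and $\alpha$ takes a bounded number of values. The period is divided into finitely many pieces. On each piece these operators are continuously differentiable in $s$, with uniformly bounded norms and derivatives. Between pieces we allow kicks, which are finite-depth circuits of local channels. We call such a system short-range. Closed systems are a special case.

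The ramp of Ref.~\cite{YangCai}, started at $t=0$, is
\begin{equation}
s(t)=t+\min(t/T_0,\,1),\qquad t\ge0.\label{eq:ramp}
\end{equation}
It is convenient to use $s$ as the time. The generator is then $g(s)\mathcal L_s$, where
\begin{equation}
g(s)=\gamma\equiv\frac{T_0}{1+T_0}\quad\text{for }0\le s<1+T_0,\label{eq:g}
\end{equation}
and $g=1$ afterwards. The kicks are unaffected.

The order parameter is $M(n)=(-1)^n\langle O\rangle_{t=n}$, read just after any kick, where $O$ is local and Hermitian with $\|O\|\le1$. We fix a level $m_*\in(0,1)$. A ramp ends in phase A if $M(n)\ge m_*$ for all large $n$, and in phase B if $M(n)\le-m_*$ for all large $n$. The transition duration $D$ is the first $n$ from which on the inequality holds, and $D=\infty$ if neither case occurs. Below, $c$ and $C$ are positive constants that may change from line to line, and $\asymp$ means equality up to such factors.

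{\it Discrete time crystal:} Our solvable model has a spin $1/2$ on each site of $\mathbb Z^2$. The Hamiltonian vanishes in the first half of each period. In the second half it is
\begin{equation}
H(s)=\pi b\sum_r\big(\sigma_r^z\cos2\pi s+\sigma_r^x\sin2\pi s\big),\label{eq:H}
\end{equation}
with $b=\sqrt{4k^2-1}$ and an integer $k\ge2$. The field turns through half a circle, and this choice of $b$ makes it flip every spin exactly. At each integer $s$, a kick measures all $\sigma^z_r$ and applies Toom's majority rule~\cite{Toom},
\begin{equation}
\sigma^z_r\to\mathrm{maj}(\sigma^z_r,\sigma^z_{r+e_1},\sigma^z_{r+e_2}).\label{eq:toom}
\end{equation}
This is the $\pi$-Toom time crystal~\cite{Machado}, in a measurement-and-feedback form like that of Ref.~\cite{McGinley}. Its period doubling is known to survive weak noise forever. We take $O=\sigma^z_0$, and begin the ramp just after a kick with all spins up, so that $M=1$.

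{\it Dynamical transition between the DTC phases:} For $T_0\le1/2$ the ramp affects exactly one pulse. Each spin independently fails to flip during that pulse, with the Rabi probability
\begin{equation}
q=\frac{\sin^2(\pi y/2)}{y^2},\qquad y=\sqrt{1+\gamma^2b^2}.\label{eq:q}
\end{equation}
The ramp inserts one extra period of the drive. A spin that follows the field therefore ends in phase B, and a spin that fails remains in phase A. The interactions must then decide between two interpenetrating populations.

The equation $q=1/2$ has a single root $y_c\approx1.280$. With $\kappa=\sqrt{y_c^2-1}\approx0.799$, it corresponds to
\begin{equation}
T_c=\frac{\kappa}{b-\kappa},\label{eq:Tc}
\end{equation}
which is about $0.26$ for $k=2$. We prove that $M(n)\to1$ for $T_0<T_c$, and that $M(n)\to-1$ for $T_c<T_0\le1/2$. If $k$ is large enough, depending only on $m_*$, every ramp with $T_0>1/2$ also ends in phase B. Then $T_c$ is the only threshold on the whole axis $T_0>0$, and there is no intermediate regime.

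{\it Critical behavior:} We regard $\mathbb Z^2$ as a triangular lattice with bonds $\pm e_1$, $\pm e_2$, $\pm(e_1-e_2)$, and set
\[
\Delta_N=\{r:\ r_1\ge0,\ r_2\ge0,\ r_1+r_2\le N\}.
\]
Let $Y_N(q)$ be the probability that site percolation of density $q$ has a cluster in $\Delta_N$ touching all three sides. For $T_0\le1/2$ and all $n\ge1$,
\begin{equation}
M(n)=2Y_{n+1}(q)-1.\label{eq:MY}
\end{equation}
The time elapsed since the ramp thus plays the role of the size of a percolation sample.

The geometric facts behind Eq.~(\ref{eq:MY}) are not new. G\'acs showed that Toom's rule neither splits nor merges clusters~\cite{Gacs}. Bu\v si\'c {\it et al.} combined this with percolation to prove that the rule converges to the initial majority~\cite{Busic}. The preservation of three-sided connections is Schensted's reduction for the board game Y~\cite{Schensted}. Here we use these ideas to obtain the critical law.

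At $T_0=T_c$, Eq.~(\ref{eq:MY}) gives $M(n)=0$ for all $n\ge1$, so the transition never finishes. Near $T_c$, let $\xi$ be the percolation correlation length at density $p=\min(q,1-q)$. We prove that for all $n\ge1$
\begin{equation}
c\,e^{-Cn/\xi}\le1-|M(n)|\le C\,e^{-cn/\xi}.\label{eq:relax}
\end{equation}
Thus $\xi$ is the relaxation time, and $D\asymp\xi$ for any fixed $m_*$ close enough to 1. Since $q-1/2$ has a simple zero at $T_c$, the theorems of Kesten~\cite{Kesten} and of Smirnov and Werner~\cite{SW} give
\begin{equation}
D=|T_0-T_c|^{-4/3+o(1)}\label{eq:43}
\end{equation}
on both sides of the transition.

The interaction range matters. Suppose that at every kick each spin votes with two sites drawn at random from the whole system. In the thermodynamic limit the three votes are independent, and a kick maps $M$ to $(3M-M^3)/2$. The threshold is still given by Eq.~(\ref{eq:Tc}), but now
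\begin{equation}
D=\frac{\ln(1/|T_0-T_c|)}{\ln(3/2)}+O(1).\label{eq:log}
\end{equation}
Two time crystals with the same pulse, the same ramp and the same critical point therefore obey different critical laws.

{\it Universal bound on the exponent:} We now return to a general short-range system. We assume only that correlations decay exponentially in the state at the start of the ramp:
\begin{equation}
|\langle PQ\rangle-\langle P\rangle\langle Q\rangle|\le C|X||X'|\,\|P\|\|Q\|\,e^{-c\,\mathrm{dist}(X,X')}\label{eq:cluster}
\end{equation}
for operators $P,Q$ supported on disjoint sets $X,X'$. Let $T_1,T_2$ lie in a fixed interval $[T_-,T_+]$ with $T_->0$. We prove that for all $n\ge T_++1$
\begin{equation}
|M(n;T_1)-M(n;T_2)|\le C\,|T_1-T_2|\,n^{d/2}.\label{eq:sens}
\end{equation}
The constant is independent of the system size and of the on-site dimension.

The origin of the power $d/2$ is as follows. At time $n$, a local observable has access to about $n^d$ sites. A change of $T_0$ biases each of them slightly, and the total bias must exceed fluctuations of order $n^{d/2}$ before it can decide the outcome. This is a dynamical counterpart of the argument of Chayes {\it et al.}~\cite{CCFS}, with the quantum fluctuations of the ramp in place of quenched disorder. Related light-cone arguments limit the precision of quantum metrology~\cite{Chu,Shi}.

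If $T_1$ ends in A and $T_2$ ends in B, the left side of Eq.~(\ref{eq:sens}) is at least $2m_*$ once both have settled. For small $|T_1-T_2|$ it follows that
\begin{equation}
\max\{D(T_1),D(T_2)\}\ge c\,|T_1-T_2|^{-2/d}.\label{eq:Dbound}
\end{equation}
This has two consequences. First, whenever both outcomes occur, there is a critical point between them. Indeed, either some intermediate ramp has $D=\infty$, or bisection gives pairs with opposite outcomes that converge to a point near which $D$ is unbounded. Second, consider a direct transition from A to B with $D=|T_0-T_c|^{-\eta+o(1)}$. Taking $T_1$ and $T_2$ symmetric about $T_c$ gives
\begin{equation}
\eta\ge2/d.\label{eq:eta}
\end{equation}
If the two sides have different exponents, the larger one obeys this bound.

A logarithm such as Eq.~(\ref{eq:log}) is therefore impossible in these systems. The value $\eta\approx0.96$ is impossible in a short-range chain, where $\eta\ge2$. This does not contradict Ref.~\cite{YangCai}, whose chain has infinite-range interactions.

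The bound cannot be improved. In the SM we construct a translationally invariant chain with a finite on-site dimension and $D\asymp|T_0-T_c|^{-2}$. If the sites may carry an unbounded classical memory, a second construction gives $D\asymp|T_0-T_c|^{-2/d}$ in every dimension.

{\it Noise and stochastic sequences of ramps:} In the 2D model, let each spin also flip with probability $\epsilon$ after every kick. Divide the drive into slots of $W$ periods, with $W$ a multiple of 8. Each slot may begin with a ramp that has $T_0\le1/2$. The sequence of ramps is arbitrary, and may be infinite or random, provided that it is independent of the spins. We require $|q-1/2|\ge a$ for every ramp, where $0<a\le1/4$, and let $\xi$ be the correlation length at density $1/2-a$.

For every $m_*<1$ there are constants such that $W\ge C\xi$ and $\epsilon\le c/W^3$ imply
\begin{equation}
(-1)^{N_s}M(n)\ge m_*\label{eq:seq}
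\end{equation}
at all times, except in the interior of the slots that contain a ramp. Here $N_s$ is the number of ramps so far with $T_0>T_c$. Errors thus never accumulate, and infinitely many fast ramps leave the order intact. If each slot independently contains a slow ramp with probability $w$, the sign $(-1)^{N_s}$ averages to $(1-2w)^m$ after $m$ slots. This establishes, for our model and at nonzero noise, the contrast between fast and slow sequences seen numerically in Ref.~\cite{YangCai}.

For a single ramp, $D\asymp\xi$ continues to hold when $\epsilon\le c\,\xi^{-3}$. Hence the threshold and the law (\ref{eq:43}) survive outside a window of width at most $\epsilon^{1/4-o(1)}$ around $T_c$.

{\it Experimental realization and detection:} The 2D model needs a global rotating field, mid-circuit measurements and local feedback, the ingredients considered in Ref.~\cite{McGinley}. The spin at the origin at time $n$ depends only on the triangle $\Delta_{n+1}$. An array of $(n+2)(n+3)/2$ spins therefore reproduces $M(n)$ with no finite-size error. The point $T_c$ can be located as the common zero of the curves $M(n;T_0)$ for different $n$. The main obstacle is the error rate, which limits the range of durations covered by our proof to $D\lesssim\epsilon^{-1/3}$.

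{\it Conclusion and outlook:} In conclusion, the critical slowing down between DTC phases is unavoidable in short-range systems, but its form depends on the model. Locality imposes the optimal bound $\eta\ge2/d$. Solvable examples give $\eta=2$ in one dimension, $\eta=4/3$ in two dimensions, and a logarithm at infinite range. The bound covers closed systems, whereas our solvable examples rely on measurements. We have not computed the exponent of the closed infinite-range Hamiltonian of Ref.~\cite{YangCai}. It also remains to determine the exponent of the 2D model inside the noise window, where Eq.~(\ref{eq:MY}) no longer applies.

\begin{center}
\textbf{\Large Supplemental material}
\end{center}

\section{Response of the spins to the ramp}

During a pulse, a single spin obeys $i\partial_s\psi=gH\psi$. Writing $\psi=e^{-i\pi s\sigma^y}\chi$ gives
\begin{equation}
i\partial_s\chi=\pi(gb\,\sigma^z-\sigma^y)\chi.\label{eq:rot}
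\end{equation}
Over the half period, the frame rotation exchanges up and down. The spin therefore fails to flip in the laboratory exactly when $\chi$ flips. For $g=\gamma$ the propagator is $\exp[-i\frac\pi2(\gamma b\sigma^z-\sigma^y)]$, which gives Eq.~(\ref{eq:q}). For $g=1$ we have $y=2k$, and the flip is perfect. The two off-diagonal entries of a $2\times2$ unitary have equal modulus, so the failures are independent of the spin configuration.

On $1\le y\le2$, the function $q$ decreases from 1 to 0, with nonzero derivative in the interior. For $y\ge2$ we have $q\le1/4$. Hence $q-1/2$ has a unique zero, which is simple. It lies at $\gamma=\kappa/b<1/3$, so $T_c<1/2$, and
\begin{equation}
|q-\tfrac12|\asymp|T_0-T_c|\quad\text{near }T_c.\label{eq:lin}
\end{equation}

Let $\tau_j(r)$ be $(-1)^j\sigma^z_r$ just after the kick at $s=j$. The rule (\ref{eq:toom}) commutes with the global flip. Thus $\tau$ evolves by reversing the spins whose flip failed, and then applying the majority map $\mathcal T$. After the ramp, $t=n$ corresponds to $s=n+1$, so
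\begin{equation}
M(n)=-\langle\tau_{n+1}(0)\rangle.\label{eq:Mtau}
\end{equation}
For $T_0\le1/2$ the ramp ends at $s\le3/2$, before the second pulse. Then $\tau_j=\mathcal T^j\tau$, where the $\tau(r)$ are independent and equal $-1$ with probability $q$.

For longer ramps we use Toom's stability theorem~\cite{Toom} in the following form.

\smallskip
(T) Let $A_1,A_2,A_3\subset\mathbb Z^2$ be finite sets whose convex hulls have no common point. Sites are good or bad, and all are good initially. Suppose that a site $R$ is good at step $m+1$ whenever there is no fault at $(R,m)$ and, for some $i$, all of $R+A_i$ is good at step $m$. Suppose also that each finite set $S$ of space-time points is entirely faulty with probability at most $\lambda^{|S|}$. Then the probability that a site is bad tends to zero as $\lambda\to0$, uniformly in the site and the step.
\smallskip

The majority rule is the case in which the $A_i$ are the three pairs in $\{0,e_1,e_2\}$.

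If $T_0\ge1/2$, then $g\ge1/3$. The precession axis in Eq.~(\ref{eq:rot}) makes an angle at most $3/b$ with the $z$ axis. A rotation about such an axis changes the polar angle of the Bloch vector by at most $6/b$. Each pulse contains at most two intervals of constant $g$, so its failure probability is at most $(6/b)^2$. We apply (T) to the configurations just before the kicks, with failed flips as faults. For large $k$ this gives $\langle\tau_j(0)\rangle\ge m_*$ for all $j$ and all $T_0\ge1/2$. By Eq.~(\ref{eq:Mtau}), these ramps end in phase B.

\section{Mapping to percolation}

We say that a sign spans $\Delta_N$ if a connected set of sites of that sign in $\Delta_N$ touches all three sides. For completeness we prove Schensted's reduction~\cite{Schensted}: for $N\ge1$, a sign spans $\Delta_N$ in $\tau$ if and only if it spans $\Delta_{N-1}$ in $\mathcal T\tau$. We take the sign to be minus, and write $t(r)=\{r,r+e_1,r+e_2\}$.

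Suppose that a minus cluster spans $\Delta_N$. It contains at least one bond. Each of its bonds lies in a unique $t(r)$ with $r\in\Delta_{N-1}$, and $\mathcal T\tau(r)=-1$ there. Two bonds that share a site $v$ give points $r$ in $\{v,v-e_1,v-e_2\}$, and these are equal or adjacent. The points $r$ therefore form a connected set. If $v$ lies on a side of $\Delta_N$, then $r$ lies on the corresponding side of $\Delta_{N-1}$. So this set spans.

Conversely, let a minus cluster of $\mathcal T\tau$ span $\Delta_{N-1}$. For each of its sites $r$, the triangle $t(r)$ contains at least two minus sites of $\tau$. For adjacent $r$ and $r'$, the two triangles share one vertex. If that vertex is minus, it joins them. Otherwise the other four vertices are minus, and a bond joins two of them, one from each triangle. Finally, if $r$ is on a side of $\Delta_{N-1}$, then $t(r)$ has two vertices on that side of $\Delta_N$, and at least one of them is minus. This proves the claim.

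Iterating down to the single site $\Delta_0$, we find that exactly one sign spans $\Delta_N$, and that this sign is $\mathcal T^N\tau(0)$. With Eq.~(\ref{eq:Mtau}) this proves Eq.~(\ref{eq:MY}). It also gives $Y_N(q)+Y_N(1-q)=1$. Since $Y_N$ is increasing,
\begin{equation}
1-|M(n)|=2Y_{n+1}(p),\qquad p=\min(q,1-q).\label{eq:Yp}
\end{equation}

For $1/4\le p<1/2$, define $\xi$ as the least $\ell\ge1$ for which $[0,\ell]^2$ has an occupied left-right crossing with probability at most a fixed small constant. We use three established facts~\cite{Kesten,SW,Nolin}, whose constants do not depend on $p$.

\smallskip
(P1) $\xi=(1/2-p)^{-4/3+o(1)}$ as $p\to1/2$.

(P2) For $\ell\le\xi$, the box $[0,2\ell]\times[0,\ell]$ is crossed the long way with probability at least $c$.

(P3) For all $\ell\ge1$, the box $[0,\ell]\times[0,3\ell]$ is crossed the short way with probability at most $Ce^{-c\ell/\xi}$.
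\smallskip

The same statements hold with the two axes exchanged.

A spanning cluster of $\Delta_N$ touches $r_1=0$ and $r_2=0$, and contains a site with $r_1\ge N/2$ or $r_2\ge N/2$. It therefore crosses $[0,\lceil N/2\rceil]\times[0,N]$, or the transposed box, the short way. By (P3), $Y_N(p)\le Ce^{-cN/\xi}$. By monotonicity, $Y_N(p)\to0$ for $p<1/4$ as well. This proves the limits $M(n)\to\pm1$ stated in the main text.

For the lower bound, let $N\ge4$ and $\ell=\min(\xi,\lfloor N/4\rfloor)$. Gluing $O(N/\ell)$ crossings from (P2) by the FKG inequality gives, with probability at least $e^{-CN/\ell}$, both a left-right crossing of $[0,N]\times[0,\ell]$ and a top-bottom crossing of $[0,\ell]^2$. We stop the first path when it reaches $r_1+r_2=N$. By then it has crossed $[0,\ell]^2$, so it meets the second path, and their union spans $\Delta_N$. Since $N/\ell\le8+N/\xi$, we get $Y_N(p)\ge ce^{-CN/\xi}$. For $N<4$ it suffices that $Y_N(p)\ge p^{N+1}$. With Eq.~(\ref{eq:Yp}), this proves Eq.~(\ref{eq:relax}).

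In particular, there is an absolute constant $c_1>0$ such that $1-|M(n)|\ge c_1$ for $1\le n\le\xi$. For any fixed $m_*>1-c_1/2$ we obtain $\xi<D\le C\xi$. Equation (\ref{eq:43}) follows from (P1) and Eq.~(\ref{eq:lin}).

\section{Proof of the universal bound}

We restrict the dynamics to a finite box. No constant below depends on the box, so the result passes to the thermodynamic limit. Let $\langle\cdot\rangle_s$ be the state at phase $s$. Let $O(s)$ be the observable evolved backwards from $n+1$ to $s$, so that $\|O(s)\|\le1$. Define
\[
f(s)=\langle\mathcal L_sO(s)\rangle_s.
\]
The final expectation value is Lipschitz in $T_0$ in a finite box. Unless $1+T_0$ is the end of a piece, Duhamel's formula and Eq.~(\ref{eq:g}) give
\begin{equation}
\frac{\partial\langle O\rangle}{\partial T_0}=\frac{d\gamma}{dT_0}\int_0^{1+T_0}\!\!f(s)\,ds-(1-\gamma)f(1+T_0).\label{eq:duh}
\end{equation}
It therefore suffices to show that $|f|\le Cn^{d/2}$ on each piece $I$ contained in $[0,T_++2]$. Inside a piece we have
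\begin{equation}
f'(s)=\langle(\partial_s\mathcal L_s)O(s)\rangle_s,
\end{equation}
because the contributions from the evolution of the state and of $O(s)$ cancel. We will bound the integrals of both $|f|$ and $|f'|$.

{\it Locality.} We use the quasi-locality form of the Lieb-Robinson bound~\cite{LR,Barthel}. Let $P$ be supported on $X$ and evolved for a time $u$. Dropping all terms outside the $\ell$-neighborhood of $X$ changes the result by at most $C|X|\|P\|e^{vu-c\ell}$ in norm. The constants depend only on $d$ and on the range and norms of the local terms. Kicks are covered, since a finite-depth circuit of channels can be generated in bounded time by a local Hamiltonian acting on the system and on fresh ancillas.

This has two consequences. First, $\mathcal L_{s,r}$ and $\partial_s\mathcal L_{s,r}$ annihilate any operator that acts trivially near $r$. Hence the sites outside a ball $\Lambda$ of radius $Cn$ around the support of $O$ contribute at most a constant to $f$ and $f'$.

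Second, connected correlations of local operators still decay exponentially for $s\le T_++2$. To see this, take two local operators at a large distance $\ell$, and truncate the dynamics to their $\ell/3$-neighborhoods. The error is exponentially small, the truncated evolution factorizes, and Eq.~(\ref{eq:cluster}) applies to the two factors.

It follows that any sum $K=\sum_{r\in\Lambda}k_r$ of bounded local Hermitian terms has variance at most $C|\Lambda|$. Subtracting $\langle K\rangle_s$ from $K$ and using the Cauchy-Schwarz inequality gives
\begin{equation}
|\langle[K,O(s)]\rangle_s|\le2\sqrt{\mathrm{Var}_sK}\le C|\Lambda|^{1/2}.\label{eq:ham}
\end{equation}

{\it Dissipation.} Define the nonnegative function
\[
\Gamma(s)=\sum_{r,\alpha}\big\langle[O(s),L_{r\alpha}]^\dag[O(s),L_{r\alpha}]\big\rangle_s.
\]
Expanding Eq.~(\ref{eq:L}) gives Lindblad's identity~\cite{Lindblad}
\[
\mathcal L(O^2)-O\mathcal L(O)-\mathcal L(O)O=\sum_{r,\alpha}[O,L_{r\alpha}]^\dag[O,L_{r\alpha}].
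\]
Thus $\frac{d}{ds}\langle O(s)^2\rangle_s=g\Gamma$. At a kick $\Phi$, the quantity $\langle O(s)^2\rangle_s$ cannot decrease, because $\Phi(O^2)\ge\Phi(O)^2$. Since it stays between 0 and 1,
\begin{equation}
\int_0^{n+1}\Gamma(s)\,ds\le\frac1\gamma\le\frac{1+T_-}{T_-}.\label{eq:Gam}
\end{equation}
For uniformly bounded operators $G_{r\alpha}$, the Cauchy-Schwarz inequality gives
\begin{equation}
\Big|\sum_{r\in\Lambda,\alpha}\big\langle G_{r\alpha}^\dag[O(s),L_{r\alpha}]\big\rangle_s\Big|\le C\sqrt{|\Lambda|\,\Gamma(s)}.\label{eq:dis}
\end{equation}
The same bound holds for the adjoint terms $[L_{r\alpha}^\dag,O(s)]G_{r\alpha}$.

Each dissipative term in Eq.~(\ref{eq:L}) can be written as
\[
\tfrac12L^\dag[O,L]+\tfrac12[L^\dag,O]L.
\]
With $\dot L=\partial_sL$, its derivative at fixed $O$ is
\[
\dot L^\dag[O,L]+[L^\dag,O]\dot L+\tfrac12[\dot L^\dag L-L^\dag\dot L,O].
\]
The last term has the form $i[k,O]$ with $k$ local and Hermitian. Every contribution to $f$ and $f'$ from $\Lambda$ is therefore covered by Eq.~(\ref{eq:ham}) or Eq.~(\ref{eq:dis}), and
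\[
|f|+|f'|\le Cn^{d/2}\big(1+\sqrt\Gamma\big).
\]
By Eq.~(\ref{eq:Gam}), the integral of the right side over $I$ is at most $Cn^{d/2}$. Hence
\[
\sup_I|f|\le\frac1{|I|}\int_I|f|+\int_I|f'|\le Cn^{d/2}.
\]
Inserting this in Eq.~(\ref{eq:duh}) and integrating over $T_0$ proves Eq.~(\ref{eq:sens}).

\section{Dynamical transitions in other DTC models}

All models in this section use the pulse (\ref{eq:H}) and $T_0\le1/2$, so they have the threshold (\ref{eq:Tc}). They differ only in the kick. We again multiply spins by $(-1)^j$. The exchange $q\leftrightarrow1-q$ reverses $M$, so we take $q=1/2-a$ with $a>0$.

{\it Infinite range.} Let $z_j=\langle\tau_j\rangle$ and $z_0=2a$. Then $z_{j+1}=\frac32z_j(1-z_j^2/3)$. While $z_j\le1/2$, the sequence grows at least geometrically, so $\sum z_j^2$ is bounded and $z_j\asymp(3/2)^ja$. Once it exceeds $1/2$, it passes $m_*$ in a bounded number of steps. This proves Eq.~(\ref{eq:log}).

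{\it A chain with $\eta=2$.} This construction adapts ballistic annihilation~\cite{Belitsky} and the two-layer density classifiers of Ref.~\cite{Busic}. Each site holds an order spin, at most one moving spin, and at most one static spin. Initially all are present and up, and the pulse acts on all of them. The kick measures them and performs three steps:
\begin{enumerate}
\item A moving and a static spin on the same site are both removed if their signs differ.
\item The order spin copies the moving spin on its site, if one is present.
\item All moving spins shift one site to the right.
\end{enumerate}
The observable $O$ is the order spin at the origin. Without a ramp, $M=1$ at all times. We make no claim about the stability of this chain against noise.

Let $u_z$ and $w_z$ be the moving and static spins at site $-z$ after the ramped pulse. Define the random walk
\[
S_z=\sum_{x=0}^z\frac{u_x+w_x}2,\qquad S_{-1}=0,
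\]
which has drift $2a$. Let $N_z$ count the static minus spins in $[-z,0]$ that are not removed by movers starting in $[-z,0]$. The movers keep their order, so each one meets exactly the static spins left by those ahead of it. Checking the four values of $(u_z,w_z)$ gives
\[
N_z=\max\{N_{z-1}-(u_z+w_z)/2,\,0\},\qquad N_{-1}=0.
\]
Its solution is $N_z=\max_{-1\le x\le z}S_x-S_z$.

A plus mover from $-z$ is copied at the origin, at kick $z+1$, exactly when $u_z=w_z=1$ and $N_{z-1}=0$. This means that $S_z$ is a new strict maximum. By symmetry, minus movers are copied at new strict minima. The order spin at time $n$ thus records the type of the last such extremum with $z\le n$.

By Hoeffding's maximal inequality, the event
\[
|S_z-2a(z+1)|<an/4\quad\text{for all }z\le n
\]
fails with probability at most $2e^{-a^2n/64}$. On this event, $S_n$ exceeds every $S_z$ with $z\le n/2$, and $S_z>0$ for $n/2<z\le n$. The last extremum is then a maximum. Hence $1-|M(n)|\le4e^{-a^2n/64}$ and $D\le Ca^{-2}$. The matching lower bound is Eq.~(\ref{eq:Dbound}), applied to the two ramps with $q=1/2\pm a$, which have equal durations. Thus $D\asymp|T_0-T_c|^{-2}$ for every $m_*\in(0,1)$.

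{\it Optimality in every dimension.} Give each site an order spin, a classical list, and a sensor spin that is pulsed and measured but never corrected. Entry $h\ge0$ of the list holds the sensor values measured $h$ kicks earlier on the cube of radius $h$ around the site. For $h\ge1$ it is assembled at each kick from the entries $h-1$ of the neighboring sites. The update is therefore local and the same in every period.

Let $h$ be the largest index whose entry is not uniform, or $h=0$ if there is none. The kick sets the order spin to $(-1)^h$ times the majority of entry $h$. All entries recorded before the ramp are uniform. At time $n$, the order spin thus reports the majority of $(2n+1)^d$ independent spins of mean $2a$. The central limit theorem and Hoeffding's inequality give $D\asymp a^{-2/d}$.

\section{Stability against noise and repeated ramps}

After each ramp with $q>1/2$, we reverse the definition of $\tau$ on all sites. Every ramp then acts as a burst of independent flips with probability at most $1/2-a$, applied before the first kick of its slot. Each ramp also adds one period to the drive. Combining the two signs gives $M=(-1)^{N_s}\langle\tau(0)\rangle$. We must show that $\tau=+1$ with high probability.

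Put $\ell=W/8$, and tile the plane with cells $\ell R+[0,\ell)^2$. A cell is good at step $m$ if all its spins are plus at the start of slot $m$. We declare a fault at $(R,m)$ if either of the following occurs during that slot.

\smallskip
(i) A noise flip occurs in one of the cells $R+[-1,9]^2$.

(ii) A path of sites flipped by the burst joins one of the cells $R+[0,8]^2$ to the boundary of the $3\times3$ block of cells around it.
\smallskip

A path in (ii) crosses one of four $\ell\times3\ell$ boxes the short way. By (P3), a fault has probability at most
\[
\lambda_0=Ce^{-c\ell/\xi}+C\epsilon W^3.
\]
Faults in different slots are independent, and so are faults at distinct cells $R$ that are congruent modulo 11. A finite set $S$ is therefore entirely faulty with probability at most $\lambda_0^{|S|/121}$.

Now define
\begin{align*}
A_1&=[-1,1]\times[-1,9],\qquad A_2=[-1,9]\times[-1,1],\\
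A_3&=\{R\in[-1,9]^2:\ R_1+R_2\ge5\}.
\end{align*}
Their convex hulls have no common point. For any site $r$ in cell $R$, the set $R+A_i$ contains every cell that meets side $i$ of $r+\Delta_W$, together with the eight neighbors of that cell.

Suppose that there is no fault at $(R,m)$, that $R+A_i$ is good, and that $\tau(r)=-1$ at the end of the slot. By the reduction proved above, a minus cluster spans $r+\Delta_W$ just after the burst. Its diameter in the maximum norm is at least $4\ell$. Starting from side $i$, it therefore leaves the $3\times3$ block around its starting cell. All cells of this block were good, so the part of the path inside it consists of sites flipped by the burst. This is a fault of type (ii), which is a contradiction.

The cells thus satisfy the hypotheses of (T), with $\lambda=\lambda_0^{1/121}$. If $W/\xi$ is large and $\epsilon W^3$ is small, every cell is good with probability arbitrarily close to 1, uniformly in $m$. Inside a slot without a ramp, $\tau(r)=+1$ at every kick provided that the cells $R+[0,8]^2$ are good and (i) does not occur. This proves Eq.~(\ref{eq:seq}).

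For a single ramp from the polarized state, taking $W\asymp\xi$ gives $D\le C\xi$ when $\epsilon\le c\,\xi^{-3}$. Conversely, the backward cone of the origin at time $n$ has at most $(n+2)^3$ points, so noise changes $M(n)$ by at most $2\epsilon(n+2)^3$. For $n\le\xi$ and small $c$, this is less than $c_1/2$. Hence $D>\xi$ still holds for $m_*>1-c_1/2$. By (P1), the condition $\epsilon\le c\,\xi^{-3}$ is met for $|T_0-T_c|\ge\epsilon^{1/4-o(1)}$.

\end{document}
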